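\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\underline{x}}
\newcommand{\hi}{\overline{x}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Exact Comparative Statics for the Subjective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When does a change in the monetary payoffs of a finite, ordered menu lower the choice of every risk-averse subjective expected utility maximizer? \citet{W} settles the case of two actions. For larger menus he gives a necessary condition and a different sufficient one. I give a condition that is both, for any number of actions and states. With two states it is a closed-form comparison of payoffs. With more states it becomes a system of linear inequalities if the prediction must also survive background risk or state-dependent utility. In general no such simplification is available: with \(m\) actions one must examine \(m\) states at once, and the question is coNP-hard.
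\end{abstract}

\section{Introduction}

An analyst sees the monetary payoffs in a decision-maker's (DM's) menu change. He knows that the DM is risk averse and maximizes subjective expected utility, but he knows neither her belief nor her utility function. When can he be sure that she moves to a lower action?

\citet{W} poses this question for menus ordered by single crossing. With two actions, his answer is that the pair must be ``made steeper.'' With more, he shows that making every pair steeper is sufficient. His main theorem is that a weaker property, ``becoming relevantly steeper,'' is necessary. This paper closes the gap between the two.

We start with two states and any number of actions. Theorem \ref{two} gives a closed-form necessary and sufficient condition. To rule out an upward move, some new pair of actions must be steeper than some old pair, \textit{but the two pairs need not consist of the same actions}. Applied to each pair of states in a larger problem, this yields a necessary condition strictly stronger than Whitmeyer's (Corollary \ref{nec}).

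Our main characterization, Theorem \ref{exact}, covers every finite menu and every state space in his model. A transformation of an \(m\)-action menu lowers the DM's action if and only if, at each belief on at most \(m\) states, each upward move is second-order stochastically dominated by a random swap, with a proviso for ties. The swap either raises her old choice or lowers her new one. Theorem \ref{joint} then removes the belief. A swap that works state by state is exactly what is needed if the DM may also have background income or state-dependent utility, and finding one is a linear program.

One would like a condition of this simple kind to be exact in the original model too. Theorem \ref{hard} shows that this cannot be had. Sets of \(m-1\) states do not determine the answer, so no condition that examines two states at a time can be exact once \(m\geq 3\). Moreover, unless \(\mathrm{P}=\mathrm{NP}\), no condition checkable in polynomial time is exact. Both statements hold even among problems that become relevantly steeper and in which all pairs of actions but one are made steeper. We finish with two illustrations.

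\subsection{Related Papers}

The background is the theory of monotone comparative statics \citep{MS,Athey,QS09}, and in particular its distribution-free branch \citep{QS12}. The closest paper is \citet{W}, whose results are, to my knowledge, the best available on our question. The model, Inequality \ref{steep}, and the use of sharply kinked utilities are all his. \citet{PW} modify a single action and ask when it becomes robustly more attractive against one rival or, in a class of problems, against several. Here every action may change. \citet{CSW} study the comparative statics of undominated sets, rather than of a given DM's choice.

For a fixed belief, the duality behind Theorem \ref{exact} is classical: choices are consistent with some utility in a convex class unless a mixture of rejected options dominates the matching mixture of chosen ones \citep{Fishburn}. \citet{GK} and \citet{PW} derive implications between choices over known lotteries in this spirit, and \citet{Ash}, as reported by \citet{W}, treats two binary menus of known lotteries. Our swaps also resemble the dominating mixtures of \citet{Pearce} and the deviation rules of \citet{dOL}. That second-order dominance need only be checked at the outcomes of the dominated lottery is known as well \citep{DR}. Our additions are the reduction of the strong set order to \(m\) inequalities, the sharp bound on the number of states, the belief-free characterizations, and the hardness theorem.

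In revealed preference, \citet{ES} and \citet{PQR} also face an unknown belief multiplied by an unknown utility, with budget sets in place of our menus. The recent preprint \citet{RP} shows that testing probabilistic sophistication on arbitrary finite data is NP-complete. Our hardness result concerns concave expected utility and just two menus, which are monotone and ordinally identical.

\section{The Environment}

We use the model of \citet{W}. The set of states \(\Theta\subset\R\) is compact, and \(\Delta\) is the set of Borel probability measures on it. The menu is \(A=\{a^1,\dots,a^m\}\), with \(m\geq2\). Each action is a bounded, weakly increasing function \(\theta\mapsto a^s_\theta\), and none weakly dominates another. Actions are indexed in the single-crossing order: for \(i<j\), if \(a^j_\theta\geq(>)\,a^i_\theta\), then the same holds in all higher states.

A \emph{Transformation} replaces each \(a^s\) by some \(\hat a^s\). It preserves the weak and strict rankings of the actions within each state, and of the states within each action.

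The DM has a belief \(\mu\in\Delta\) and a utility in \(\mathcal U\), the set of strictly increasing, concave functions \(u\colon\R\to\R\). Write
\[V_s\coloneqq\E_\mu u(a^s_\theta)\quad\text{and}\quad \hat V_s\coloneqq\E_\mu u(\hat a^s_\theta),\]
and let \(A^*\) and \(\hat A^*\) be the sets of indices that maximize \(V_s\) and \(\hat V_s\).

\begin{definition}
A transformation \emph{Reduces the DM's Action} if, for all \((\mu,u)\in\Delta\times\mathcal U\), \(A^*\) dominates \(\hat A^*\) in the strong set order. That is, whenever \(i<j\), \(i\in A^*\) and \(j\in\hat A^*\), we also have \(j\in A^*\) and \(i\in\hat A^*\).
\end{definition}

We need Whitmeyer's notion of steepness for two arbitrary pairs. Say that \((a,b)\) \emph{Crosses} on states \(\theta<\theta'\) if \(a_\theta>b_\theta\) and \(a_{\theta'}<b_{\theta'}\).

\begin{definition}
Let \((a,b)\) and \((a',b')\) cross on \(\theta<\theta'\). The pair \((a',b')\) is \emph{Steeper} than \((a,b)\) on these states if \(b'_\theta\leq b_\theta\), \(a_{\theta'}\leq a'_{\theta'}\), and
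\begin{equation}\label{steep}
\frac{\min\{a'_\theta,a_\theta\}-b'_\theta}{a_\theta-b_\theta}\geq\frac{b'_{\theta'}-a'_{\theta'}}{\min\{b'_{\theta'},b_{\theta'}\}-a_{\theta'}}.
\end{equation}
It is \emph{Strictly Steeper} if, in addition,
\begin{equation}\label{strict}
\frac{a'_\theta-b'_\theta}{a_\theta-b_\theta}>\frac{b'_{\theta'}-a'_{\theta'}}{b_{\theta'}-a_{\theta'}}.
\end{equation}
\end{definition}

Inequality \ref{strict} says that a risk-neutral DM's indifference belief moves strictly toward \(\theta'\).

Actions \(a^i\) and \(a^j\), with \(i<j\), are \emph{Made Steeper} if \((\hat a^i,\hat a^j)\) is steeper than \((a^i,a^j)\) on every pair of states on which they cross. An action is \emph{Relevant} at \(\theta<\theta'\) if no other pays weakly more in both states and strictly more in one. Among actions that agree in both states, we keep just one. The problem \emph{Becomes Relevantly Steeper} if, at all \(\theta<\theta'\), we have \(\hat a_\theta\leq a_\theta\) for each relevant action but the lowest, and \(\hat a_{\theta'}\geq a_{\theta'}\) for each but the highest.

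\citet{W} proves the following.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If \(m=2\), a transformation reduces the DM's action if and only if the two actions are made steeper (his Proposition 3.1).
\item\label{W2} For any \(m\), it is sufficient that all pairs be made steeper (his Corollary 3.3).
\item\label{W3} For any \(m\), it is necessary that the problem become relevantly steeper (his Theorem 3.4).
\end{enumerate}

\section{The Analysis}

\subsection{Two States}

Let \(\Theta=\{0,1\}\). Then \(a^1_0>\dots>a^m_0\) and \(a^1_1<\dots<a^m_1\), and likewise after the transformation.

\begin{theorem}\label{two}
With two states, a transformation reduces the DM's action if and only if, for all \(i<j\), either
\begin{enumerate}[label=(\roman*)]
\item \((\hat a^i,\hat a^j)\) is steeper than \((a^i,a^j)\); or
\item there are \(t\leq i<s\) such that \((\hat a^t,\hat a^j)\) is strictly steeper than \((a^i,a^s)\).
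\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{ptwo}. For the logic of (ii), note that a DM who chose \(a^i\) turned down \(a^s\). She therefore turns down \(\hat a^j\) in favor of \(\hat a^t\), however she ranks \(\hat a^j\) against \(\hat a^i\). The theorem says that with two states, arguments of this form are the only ones needed.

\begin{corollary}\label{nec}
For any \(\Theta\), a transformation reduces the DM's action only if, at every pair of states, the relevant actions satisfy the condition of Theorem \ref{two}.
\end{corollary}
\begin{proof}
Let \(R\) index the relevant actions at \(\theta<\theta'\). Dominance on these two states is unaffected by the transformation. Hence, at a belief with support \(\{\theta,\theta'\}\), the optimal sets within \(R\) are \(A^*\cap R\) and \(\hat A^*\cap R\), which inherit the strong set order. At a degenerate belief, the two optimal sets within \(R\) coincide. Now apply Theorem \ref{two} to \(R\).
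\end{proof}

This contains \ref{W3}. Indeed, for consecutive relevant actions \(i<j\), either alternative gives \(\hat a^j_\theta\leq a^s_\theta\leq a^j_\theta\) and \(a^i_{\theta'}\leq\hat a^t_{\theta'}\leq\hat a^i_{\theta'}\) for some relevant \(t\leq i<s\). The example in \S\ref{example} shows that the improvement is strict.

\subsection{Beyond Two States: An Exact Condition}

Now let \(\Theta\) be arbitrary. Fix \(i<j\), and think of a DM who chooses \(a^i\) before the transformation and \(\hat a^j\) after it. We compare her old choice with the old actions above \(i\), and her new choice with the new actions at or below \(i\). Suppressing the dependence on \((i,j)\), define
\[(y^s,z^s)\coloneqq\begin{cases}(\hat a^j,\hat a^s),&\text{if } s\leq i,\\ (a^i,a^s),&\text{if } s>i,\end{cases}
\qquad\text{and}\qquad D_s\coloneqq\E_\mu\left[u(y^s_\theta)-u(z^s_\theta)\right].\]
Thus \(y^s\) is chosen and \(z^s\) is rejected. In particular, \(D_i=\hat V_j-\hat V_i\) and \(D_j=V_i-V_j\). We call \((\mu,u)\) an \emph{\((i,j)\)-Reversal} if \(D_s\geq0\) for all \(s\) and \(D_i+D_j>0\).

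\begin{lemma}\label{rev}
\(A^*\) fails to dominate \(\hat A^*\) at \((\mu,u)\) if and only if \((\mu,u)\) is an \((i,j)\)-reversal for some \(i<j\). If \((\mu,u)\) is an \((i,j)\)-reversal, then so is \((\mu',u)\) for some \(\mu'\) supported on at most \(m\) states.
\end{lemma}

A \emph{Swap} is a probability vector \(\pi=(\pi_1,\dots,\pi_m)\). It draws \(s\) with probability \(\pi_s\) and hands the DM \(z^s\) in place of \(y^s\). When payoffs are capped at \(c\in\R\cup\{\infty\}\), her expected monetary gain in state \(\theta\) is
\[G_\theta(\pi,c)\coloneqq\sum_{s=1}^m\pi_s\left(\min\{z^s_\theta,c\}-\min\{y^s_\theta,c\}\right).\]
Write \(G_\mu\coloneqq\E_\mu G_\theta\). The only finite caps that matter are the payoffs of the two chosen actions,
\[\lo_\theta\coloneqq\min\{a^i_\theta,\hat a^j_\theta\}\quad\text{and}\quad\hi_\theta\coloneqq\max\{a^i_\theta,\hat a^j_\theta\}.\]

\begin{theorem}\label{exact}
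A transformation reduces the DM's action if and only if, for all \(i<j\) and every belief \(\mu\) supported on at most \(m\) states, there is a swap \(\pi\) such that
\begin{enumerate}[label=(\alph*)]
\item \(G_\mu(\pi,\lo_\theta)\geq0\) and \(G_\mu(\pi,\hi_\theta)\geq0\) for all \(\theta\in\supp\mu\); and
\item \(G_\mu(\pi,\infty)>0\) or \(\pi_i\pi_j>0\).
\end{enumerate}
\end{theorem}

The lemma and the theorem are proved in Appendices \ref{prev} and \ref{pexact}. Part (a) consists of at most \(2m\) linear inequalities in \(\pi\), and says that every risk-averse DM weakly gains from the swap. Part (b) deals with ties. Either the swap raises her mean payoff, so that the two choices cannot both be optimal, or it uses both \(i\) and \(j\), so that they can both be optimal only if she is indifferent between \(i\) and \(j\) in both menus.

\subsection{Beyond Two States: A Condition on Payoffs Alone}

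The swap in Theorem \ref{exact} may depend on the belief. Suppose we ask instead that it work in each state separately.

\begin{definition}
The problem \emph{Becomes Jointly Steeper} if, for all \(i<j\) and every nonempty set \(S\) of at most \(m\) states, there is a swap \(\pi\) such that
\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} \(z^s_\theta\geq\lo_\theta\) whenever \(\pi_s>0\) and \(\theta\in S\);
\item\label{J2} \(\sum_s\pi_s\min\{z^s_\theta,\hi_\theta\}\geq\sum_s\pi_sy^s_\theta\) for all \(\theta\in S\); and
\item\label{J3} \(\sum_s\pi_sz^s_\theta>\sum_s\pi_sy^s_\theta\) for some \(\theta\in S\), or \(\pi_i\pi_j>0\).
\end{enumerate}
\end{definition}

In words, the swap never pays less than the worse of the two chosen payoffs, and it breaks even when anything above the better one is disregarded. The sets \(S\) matter only for the tie clause \ref{J3}. In each state, \ref{J1} and \ref{J2} define a compact convex subset of an \((m-1)\)-dimensional simplex, so by Helly's theorem a single swap then satisfies both in all states.

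For a swap with support \(\{i,j\}\), \ref{J1} gives the first two requirements for being made steeper, and \ref{J2} places \(\pi_j/\pi_i\) between the two sides of Inequality \ref{steep}. So \ref{W2} is the special case in which no third action is used.

A \emph{State-Dependent Utility} is a family \((u_\theta)_{\theta\in\Theta}\) of members of \(\mathcal U\). We pair it with any belief under which all \(u_\theta(a^s_\theta)\) and \(u_\theta(\hat a^s_\theta)\) are integrable. Call the problem \emph{Separated} if \(\hi_\theta\leq\lo_{\theta'}\) for all \(i<j\) and \(\theta<\theta'\).

\begin{theorem}\label{joint}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The problem becomes jointly steeper.
\item \(A^*\) dominates \(\hat A^*\) for every belief and every state-dependent utility.
\item For every bounded, increasing background income \(w\colon\Theta\to\R\), the transformation of \((a^s+w)_s\) into \((\hat a^s+w)_s\) reduces the DM's action.
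\end{enumerate}
Each implies that the transformation reduces the DM's action. If the problem is separated, the converse holds as well.
\end{theorem}

See Appendix \ref{pjoint} for the proof. In state \(\theta\), the utility most favorable to a reversal is very steep below \(\lo_\theta\), linear on \([\lo_\theta,\hi_\theta]\), and nearly flat above \(\hi_\theta\). If these intervals do not overlap, one concave function can have this shape around all of them at once, with the belief undoing the differences in scale. Background income can always pull finitely many intervals apart.

Lemma \ref{rev}, Theorem \ref{exact}, and the equivalence of (i) and (ii) make no use of monotonicity, single crossing, or order preservation. They hold for any two lists of \(m\) bounded Borel actions.

\section{The Limits of Simple Conditions}

When the intervals overlap, a reversal may call for a kink in one state and for no kink, at the same sum of money, in another. A single utility function has to choose, and a list of such choices can encode a truth assignment.

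\begin{theorem}\label{hard}
Consider problems with finitely many states and rational payoffs that become relevantly steeper and in which every pair of actions other than \((a^1,a^2)\) is made steeper.
\begin{enumerate}[label=(\roman*)]
\item Deciding whether such a transformation reduces the DM's action is coNP-hard.
\item For each \(m\geq2\), some such transformation of \(m\) actions fails to reduce the DM's action, even though \(A^*\) dominates \(\hat A^*\) for every \(u\in\mathcal U\) and every belief supported on fewer than \(m\) states.
\item Some such transformation, with three actions and three states, reduces the DM's action even though the problem does not become jointly steeper.
\end{enumerate}
\end{theorem}

One construction, in Appendix \ref{phard}, delivers all three parts. By (i), the quantifier over beliefs in Theorem \ref{exact} cannot be traded for any polynomial-time test on payoffs unless \(\mathrm P=\mathrm{NP}\). By (ii), the number \(m\) in that theorem is optimal. By (iii), state independence starts to matter at three actions and three states. With two actions or two states it does not, since then a reduction of the DM's action implies that the problem becomes jointly steeper (by \ref{W1} and Appendix \ref{ptwo}, respectively).

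The difficulty requires state independence, many actions, and many states together.

\begin{proposition}\label{easy}
Suppose there are finitely many states and payoffs are rational. Whether the problem becomes jointly steeper can be decided in polynomial time. If \(\min\{m,|\Theta|\}\) is bounded by a constant, so can whether the transformation reduces the DM's action.
\end{proposition}

The proof is in Appendix \ref{peasy}. We do not determine whether the unrestricted problem belongs to coNP.

\section{Illustrations}

\subsection{Three Actions}\label{example}

Let there be two states, and write actions as vectors \((a_0,a_1)\). For \((p,q)\in[2,4]\times[1,3]\), take
\[a^1=\hat a^1=(0,0),\quad a^2=(-2,1),\quad \hat a^2=(-p,q),\quad a^3=(-3,3),\quad\hat a^3=(-6,4).\]
Every such problem becomes relevantly steeper, so \ref{W3} excludes nothing. Both pairs involving \(a^3\) are made steeper, and \((a^1,a^2)\) is made steeper exactly when \(p\geq2q\). That is all that \ref{W2} covers. However, \((\hat a^1,\hat a^2)\) is strictly steeper than \((a^1,a^3)\) exactly when \(p\geq3\) and \(p>q\). By Theorem \ref{two}, the DM's action is reduced if and only if
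\[p\geq2q,\qquad\text{or}\qquad p\geq3\ \text{ and }\ (p,q)\neq(3,3).\]
This set is neither convex nor closed. The missing point shows why alternative (ii) must be strict. At \((3,3)\), a risk-neutral DM who finds the states equally likely has \(A^*=\{1,3\}\) and \(\hat A^*=\{1,2\}\).

\subsection{Investment and Insurance}

Call a menu \emph{Concave} if there are numbers \(\rho_1<\dots<\rho_m\) such that, in each state, the points \((\rho_s,a^s_\theta)\) lie on the graph of a concave function. Portfolio and insurance menus with linear prices are concave, with \(\rho_s\) the amount purchased.

\begin{proposition}
If the menu is concave both before and after the transformation, then the DM's action is reduced if and only if \(a^i\) and \(a^{i+1}\) are made steeper for every \(i<m\).
\end{proposition}
\begin{proof}
As \(u\) is increasing and concave, \(V_s\) is concave in \(\rho_s\), and likewise for \(\hat V_s\).

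If \(a^i\) and \(a^{i+1}\) are not made steeper, \ref{W1} gives \((\mu,u)\) with \(V_i\geq V_{i+1}\) and \(\hat V_{i+1}\geq\hat V_i\), at least one of them strict. By concavity this is an \((i,i+1)\)-reversal, and Lemma \ref{rev} applies.

Conversely, let \(i<j\), \(i\in A^*\) and \(j\in\hat A^*\). For \(i\leq s<j\), concavity gives \(V_s\geq V_{s+1}\) and \(\hat V_{s+1}\geq\hat V_s\). By \ref{W1} these are all equalities, so \(j\in A^*\) and \(i\in\hat A^*\).
\end{proof}

\citet[Appendix A.5]{W} has a related sufficiency result for two states.

\begin{thebibliography}{99}

\bibitem[arXiv:2612.26473(2026)]{RP} arXiv:2612.26473. Revealed preference and probabilistic sophistication on general state spaces: A cumulative dominance approach. Preprint, 2026.

\bibitem[Ashvinkumar(2025)]{Ash} Vishal Ashvinkumar. Comparing comparisons. Mimeo, 2025.

\bibitem[Athey(2002)]{Athey} Susan Athey. Monotone comparative statics under uncertainty. \emph{Quarterly Journal of Economics}, 117(1):187--223, 2002.

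\bibitem[Cook(1971)]{Cook} Stephen A. Cook. The complexity of theorem-proving procedures. In \emph{Proceedings of the Third ACM Symposium on Theory of Computing}, 151--158, 1971.

\bibitem[Curello et~al.(2026)]{CSW} Gregorio Curello, Ludvig Sinander, and Mark Whitmeyer. The comparative statics of dominance. arXiv:2512.15341, version of August 2026.

\bibitem[de~Oliveira and Lamba(2025)]{dOL} Henrique de Oliveira and Rohit Lamba. Rationalizing dynamic choices. arXiv:2504.05251, 2025.

\bibitem[Dentcheva and Ruszczy\'nski(2003)]{DR} Darinka Dentcheva and Andrzej Ruszczy\'nski. Optimization with stochastic dominance constraints. \emph{SIAM Journal on Optimization}, 14(2):548--566, 2003.

\bibitem[Echenique and Saito(2015)]{ES} Federico Echenique and Kota Saito. Savage in the market. \emph{Econometrica}, 83(4):1467--1495, 2015.

\bibitem[Fishburn(1975)]{Fishburn} Peter C. Fishburn. Separation theorems and expected utilities. \emph{Journal of Economic Theory}, 11(1):16--34, 1975.

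\bibitem[Gollier and Kimball(2018)]{GK} Christian Gollier and Miles S. Kimball. New methods in the classical economics of uncertainty: Comparing risks. \emph{Geneva Risk and Insurance Review}, 43:5--23, 2018.

\bibitem[Milgrom and Shannon(1994)]{MS} Paul Milgrom and Chris Shannon. Monotone comparative statics. \emph{Econometrica}, 62(1):157--180, 1994.

\bibitem[Pearce(1984)]{Pearce} David G. Pearce. Rationalizable strategic behavior and the problem of perfection. \emph{Econometrica}, 52(4):1029--1050, 1984.

\bibitem[Pease and Whitmeyer(2024)]{PW} Marilyn Pease and Mark Whitmeyer. How to make an action attractive. arXiv:2408.09294, first posted 2024.

\bibitem[Polisson et~al.(2020)]{PQR} Matthew Polisson, John K.-H. Quah, and Ludovic Renou. Revealed preferences over risk and uncertainty. \emph{American Economic Review}, 110(6):1782--1820, 2020.

\bibitem[Quah and Strulovici(2009)]{QS09} John K.-H. Quah and Bruno Strulovici. Comparative statics, informativeness, and the interval dominance order. \emph{Econometrica}, 77(6):1949--1992, 2009.

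\bibitem[Quah and Strulovici(2012)]{QS12} John K.-H. Quah and Bruno Strulovici. Aggregating the single crossing property. \emph{Econometrica}, 80(5):2333--2348, 2012.

\bibitem[Renegar(1992)]{Renegar} James Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part I. \emph{Journal of Symbolic Computation}, 13(3):255--299, 1992.

\bibitem[Rubin and Wesler(1958)]{RW} Herman Rubin and Oscar Wesler. A note on convexity in Euclidean \(n\)-space. \emph{Proceedings of the American Mathematical Society}, 9:522--523, 1958.

\bibitem[Schrijver(1986)]{Schrijver} Alexander Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem[Whitmeyer(2025)]{W} Mark Whitmeyer. Comparative statics for the subjective. arXiv:2501.12926, 2025.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

We prove the general results first, as Theorem \ref{two} relies on them.

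\subsection{Lemma \ref{rev} Proof}\label{prev}
\begin{proof}
If dominance fails, there are \(i<j\) with \(i\in A^*\) and \(j\in\hat A^*\) such that \(j\notin A^*\) or \(i\notin\hat A^*\). Then all \(D_s\geq0\), and \(D_j>0\) or \(D_i>0\).

Conversely, suppose dominance holds and, for some \(i<j\), all \(D_s\geq0\). Then \(A^*\) contains some \(i'\leq i\), and \(\hat A^*\) contains some \(j'>i\). Dominance gives \(j'\in A^*\) and \(i'\in\hat A^*\). As \(D_{j'}\geq0\) and \(D_{i'}\geq0\), it follows that \(i\in A^*\) and \(j\in\hat A^*\). Using dominance again, \(j\in A^*\) and \(i\in\hat A^*\). Thus \(D_i=D_j=0\), and \((\mu,u)\) is not an \((i,j)\)-reversal.

For the last statement, let \(f(\theta)\coloneqq\left(u(y^s_\theta)-u(z^s_\theta)\right)_{s=1}^m\). The mean of an integrable random vector in \(\R^m\) lies in the convex hull of its range \citep{RW}. So \(D=\E_\mu f\) lies in the convex cone generated by \(f(\Theta)\), and \(D\neq0\). By Carath\'eodory's theorem for cones, \(D\) is a positive combination of at most \(m\) vectors \(f(\theta)\). Normalizing the coefficients gives a belief \(\mu'\) and multiplies \(D\) by a positive number.
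\end{proof}

This proof applies without change to state-dependent utilities.

\subsection{Theorem \ref{exact} Proof}\label{pexact}

We use Motzkin's transposition theorem \citep[Chapter 7]{Schrijver}: if a finite system of homogeneous linear inequalities \(f_k>0\), \(g_l\geq0\) has no solution, then \(\sum_k\alpha_kf_k+\sum_l\kappa_lg_l\equiv0\) for some nonnegative multipliers with the \(\alpha_k\) not all zero.

\begin{claim}\label{caps}
If \(\mu\) has finite support and (a) holds, then \(G_\mu(\pi,c)\geq0\) for all \(c\in\R\cup\{\infty\}\).
\end{claim}
\begin{proof}
Write \(G_\mu(\pi,c)=Z(c)-Y(c)\), where \(Z(c)\coloneqq\sum_s\pi_s\E_\mu\min\{z^s_\theta,c\}\) and \(Y\) is defined analogously. The function \(Z\) is concave and increasing. Since \(y^s_\theta\in\{\lo_\theta,\hi_\theta\}\), the function \(Y\) is affine between consecutive caps listed in (a) and constant above the largest. Hence \(Z\geq Y\) from the smallest listed cap, \(c_0\), upward.

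Finally, \(Z(c_0)\geq Y(c_0)=c_0\) forces \(z^s_\theta\geq c_0\) whenever \(\pi_s\mu(\theta)>0\). So \(Z(c)=Y(c)=c\) for \(c\leq c_0\).
\end{proof}

\begin{proof}[Proof of the theorem]
Fix \(i<j\) and a finitely supported \(\mu\). By Lemma \ref{rev}, it suffices to show that a swap satisfying (a) and (b) exists if and only if no \(u\in\mathcal U\) makes \((\mu,u)\) an \((i,j)\)-reversal.

Let \(X\) be the finite set of payoffs \(y^s_\theta\) and \(z^s_\theta\) with \(\theta\in\supp\mu\). By linear interpolation, every \(u\in\mathcal U\) agrees on \(X\), up to a constant, with a function
\begin{equation}\label{ramp}\tag{A1}
x\mapsto\sum_{c\in X\cup\{\infty\}}\nu_c\min\{x,c\},\qquad\nu_c\geq0,\quad\nu_\infty>0.
\end{equation}
Conversely, every such function lies in \(\mathcal U\). Each \(D_s\) is linear in \(\nu\), and
\begin{equation}\label{id}\tag{A2}
\sum_s\pi_sD_s=-\sum_{c\in X\cup\{\infty\}}\nu_cG_\mu(\pi,c).
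\end{equation}

Suppose \(\pi\) satisfies (a) and (b), and all \(D_s\geq0\). By Claim \ref{caps}, both sides of \eqref{id} are zero, and so \(G_\mu(\pi,\infty)=0\). Then (b) gives \(\pi_i\pi_j>0\), whence \(D_i=D_j=0\). There is no reversal.

Now suppose there is no reversal. Then the system
\[\nu_\infty>0,\qquad D_i+D_j>0,\qquad D_s\geq0\ \ (1\leq s\leq m),\qquad\nu_c\geq0\ \ (c\in X)\]
has no solution. Motzkin's theorem gives nonnegative multipliers, with \((\alpha,\beta)\neq(0,0)\), such that
\[\alpha\nu_\infty+\beta(D_i+D_j)+\sum_s\kappa_sD_s+\sum_{c\in X}\sigma_c\nu_c\equiv0.\]
Set \(\pi_s=\kappa_s+\beta\) for \(s\in\{i,j\}\) and \(\pi_s=\kappa_s\) otherwise. If \(\pi\) were zero, then \(\beta=0\) and the identity would force \(\alpha=0\). So we may rescale the multipliers to make \(\pi\) a swap. Comparing coefficients with \eqref{id} gives \(G_\mu(\pi,c)=\sigma_c\geq0\) for \(c\in X\), and \(G_\mu(\pi,\infty)=\alpha\). The former implies (a). As \(\alpha>0\) or \(\beta>0\), (b) holds too.
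\end{proof}

\subsection{Theorem \ref{joint} Proof}\label{pjoint}

\begin{lemma}\label{splice}
Suppose a state-dependent \((i,j)\)-reversal has a belief with support \(\theta_1<\dots<\theta_n\), where \(\hi_{\theta_k}\leq\lo_{\theta_{k+1}}\) for all \(k<n\). Then there is a state-independent \((i,j)\)-reversal.
\end{lemma}
\begin{proof}
Let the reversal be \((\mu,(u_\theta))\). For \(\eta\in(0,1)\), let \(u\) be continuous and piecewise linear, with slope \(\eta\) below \(\lo_{\theta_1}\), slope \(\eta^{2k}\) on \((\lo_{\theta_k},\hi_{\theta_k})\), and slope \(\eta^{2k+1}\) on \((\hi_{\theta_k},\lo_{\theta_{k+1}})\). Here \(\lo_{\theta_{n+1}}\coloneqq\infty\), and some intervals may be empty. Then \(u\in\mathcal U\).

For \(\theta=\theta_k\), let \(\gamma_k>0\) be the slope of the chord of \(u_\theta\) over \([\lo_\theta,\hi_\theta]\), or \(1\) if this interval is a point. Define
\[v_\theta(x)\coloneqq u_\theta(\lo_\theta)+\gamma_k\eta^{-2k}\left(u(x)-u(\lo_\theta)\right).\]
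This function equals \(u_\theta\) at \(\lo_\theta\) and \(\hi_\theta\), and hence at every \(y^s_\theta\). By concavity, it lies weakly below \(u_\theta\) between those points. Its slope is at least \(\gamma_k/\eta\) below \(\lo_\theta\) and at most \(\gamma_k\eta\) above \(\hi_\theta\). Since \(u_\theta\) is finite and strictly increasing, for small \(\eta\) we have \(v_\theta\leq u_\theta\) at each of the finitely many payoffs \(z^s_\theta\).

Replacing \(u_\theta\) by \(v_\theta\) therefore lowers no \(D_s\). Up to a common positive factor, the resulting \(D_s\) are those of the utility \(u\) and the belief \(\mu'(\theta_k)\propto\mu(\theta_k)\gamma_k\eta^{-2k}\).
\end{proof}

\begin{proof}[Proof of the theorem]
Observe that \ref{J1} is equivalent to \(G_\theta(\pi,\lo_\theta)\geq0\) on \(S\), and \ref{J2} to \(G_\theta(\pi,\hi_\theta)\geq0\) on \(S\). For a belief \(\mu\) with finite support \(S\), represent each \(u_\theta\) as in \eqref{ramp}, with coefficients \(\nu^\theta_c\). Then
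\begin{equation}\label{id2}\tag{A3}
\sum_s\pi_sD_s=-\sum_{\theta\in S}\mu(\theta)\sum_{c\in X\cup\{\infty\}}\nu^\theta_cG_\theta(\pi,c).
\end{equation}

\noindent(i) \(\Rightarrow\) (ii). If (ii) fails, Lemma \ref{rev} gives a state-dependent \((i,j)\)-reversal whose support \(S\) has at most \(m\) states. Take the swap that (i) provides for \(S\). By Claim \ref{caps}, applied to point masses, \(G_\theta(\pi,c)\geq0\) for all \(c\) and all \(\theta\in S\). So both sides of \eqref{id2} vanish, and \(G_\theta(\pi,\infty)=0\) on \(S\). Then \ref{J3} gives \(\pi_i\pi_j>0\), so \(D_i=D_j=0\), a contradiction.

\medskip
\noindent(ii) \(\Rightarrow\) (i). Fix \(i<j\), let \(S\) be any nonempty finite set of states, and let \(\mu\) be uniform on \(S\). By Lemma \ref{rev}, there is no solution to the system consisting of \(\nu^\theta_\infty>0\) and \(\nu^\theta_c\geq0\) for all \(\theta\in S\) and \(c \in X\), together with \(D_i+D_j>0\) and \(D_s\geq0\) for all \(s\).

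Apply Motzkin's theorem as in Appendix \ref{pexact}, now with one multiplier \(\alpha_\theta\) for each state, and compare coefficients with \eqref{id2}. We obtain a swap with \(G_\theta(\pi,c)\geq0\) for all \(\theta\in S\) and \(c\in X\), and with \(\mu(\theta)G_\theta(\pi,\infty)=\alpha_\theta\). The former gives \ref{J1} and \ref{J2}. As \(\beta\) or some \(\alpha_\theta\) is positive, \ref{J3} holds.

\medskip
\noindent(ii) \(\Rightarrow\) (iii). Take \(u_\theta(x)=u(x+w_\theta)\).

\medskip
\noindent(iii) \(\Rightarrow\) (ii). If (ii) fails, take a state-dependent reversal \((\mu,(u_\theta))\) with finite support, and let \(w_\theta=K\theta\). The utilities \(u_\theta(\cdot-w_\theta)\) give a reversal in the problem with income \(w\). For large \(K\), it satisfies the hypothesis of Lemma \ref{splice}, so (iii) fails.

\medskip
Setting \(w=0\) in (iii) shows that the transformation reduces the DM's action. If the problem is separated and (ii) fails, Lemmas \ref{rev} and \ref{splice} give a state-independent reversal directly.
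\end{proof}

\subsection{Theorem \ref{two} Proof}\label{ptwo}
\begin{proof}
Given \(i<j\), the letter \(t\) denotes an index at most \(i\), and \(s\) an index above \(i\). In both directions we will have
\begin{equation}\label{ints}\tag{A4}
[\lo_0,\hi_0]=[\hat a^j_0,a^i_0]\quad\text{and}\quad[\lo_1,\hi_1]=[a^i_1,\hat a^j_1],
\end{equation}
with both intervals nondegenerate. In that case the following numbers are positive:
\begin{align*}
P_t&\coloneqq\min\{\hat a^t_0,a^i_0\}-\hat a^j_0, & Q_t&\coloneqq\hat a^j_1-\hat a^t_1,\\
P_s&\coloneqq a^i_0-a^s_0, & Q_s&\coloneqq\min\{a^s_1,\hat a^j_1\}-a^i_1.
\end{align*}
For \(S=\{0,1\}\), \ref{J1} says that
\begin{equation}\label{floor}\tag{A5}
\hat a^j_0\leq a^s_0\quad\text{and}\quad a^i_1\leq\hat a^t_1
\end{equation}
for all \(s\) and \(t\) in the support of \(\pi\), and \ref{J2} says that
\begin{equation}\label{means}\tag{A6}
\sum_{t\leq i}\pi_tP_t\geq\sum_{s>i}\pi_sP_s\quad\text{and}\quad\sum_{s>i}\pi_sQ_s\geq\sum_{t\leq i}\pi_tQ_t.
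\end{equation}
Also, \((\hat a^t,\hat a^j)\) is steeper than \((a^i,a^s)\) exactly when \eqref{floor} holds and \(P_tQ_s\geq P_sQ_t\).

\medskip
\noindent\((\Leftarrow)\) By Theorem \ref{joint}, it is enough to show that the problem becomes jointly steeper. Fix \(i<j\). Let \((t,s)\) be \((i,j)\) under alternative (i), and as given under (ii). Steepness gives \eqref{floor}, which implies \eqref{ints}.

For \(S=\{0\}\) put all weight on \(i\), and for \(S=\{1\}\) put all weight on \(j\). For \(S=\{0,1\}\), take the swap on \(\{t,s\}\) with \(\pi_tP_t=\pi_sP_s\). It satisfies \eqref{means}. Under (i), \(\pi_i\pi_j>0\). Under (ii), a failure of \ref{J3} would make the uncapped means equal in both states:
\[\pi_t(\hat a^t_0-\hat a^j_0)=\pi_s(a^i_0-a^s_0)\quad\text{and}\quad\pi_t(\hat a^j_1-\hat a^t_1)=\pi_s(a^s_1-a^i_1).\]
This contradicts Inequality \ref{strict}.

\medskip
\noindent\((\Rightarrow)\) \textbf{Step 1.} We show that \(\hat a^{i+1}_0\leq a^{i+1}_0\) and \(\hat a^i_1\geq a^i_1\) for every \(i<m\). This is \ref{W3} for two states, and we include a short version of Whitmeyer's argument. Let \(j=i+1\).

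Suppose \(\hat a^j_0>a^j_0\), and set \(c=\min\{a^i_0,\hat a^j_0\}\). Fix a full-support belief so close to state \(1\) that all \(D_t>0\) under risk neutrality. Let \(u(x)=x+K\min\{x,c\}\). All payoffs of \(a^i\) and of \(\hat a^1,\dots,\hat a^j\) are at least \(c\), whereas \(a^s_0<c\) for all \(s>i\). So the \(D_t\) do not depend on \(K\), and all \(D_s>0\) for large \(K\). This is a reversal.

Suppose instead that \(\hat a^i_1<a^i_1\), and consider the function \(\min\{x,a^i_1\}\). It gives all \(D_s>0\) at any full-support belief. It gives all \(D_t>0\) at beliefs close to state \(1\), because \(\min\{\hat a^j_1,a^i_1\}>\hat a^t_1\). Adding \(\eta x\), for small \(\eta>0\), produces a reversal.

\medskip
\noindent\textbf{Step 2.} By Step 1, \eqref{ints} holds for all \(i<j\). Since \(a^i_0\leq a^i_1\), the problem is separated, so by Theorem \ref{joint} it becomes jointly steeper. Fix \(i<j\) and take a swap for \(S=\{0,1\}\). By \eqref{means}, it puts weight on some \(t\leq i\) and on some \(s>i\). Multiplying the two inequalities gives
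\[\sum_{t\leq i<s}\pi_t\pi_s\left(P_tQ_s-P_sQ_t\right)\geq0.\]
If some term is positive, its \((t,s)\) satisfies (ii), because removing the caps can only raise \(P_t\) and \(Q_s\).

Otherwise every term is zero. Then \((\hat a^t,\hat a^j)\) is steeper than \((a^i,a^s)\) for all \(t\) and \(s\) in the support, and both parts of \eqref{means} are equalities. If \(\pi_i\pi_j>0\), we have (i). If not, \ref{J3} requires a cap to bind strictly: the support contains a \(t\) with \(\hat a^t_0>a^i_0\) or an \(s\) with \(a^s_1>\hat a^j_1\). Pair this index with any index in the support from the other group. The resulting \((t,s)\) satisfies Inequality \ref{strict}, and we have (ii).
\end{proof}

\subsection{Theorem \ref{hard} Proof}\label{phard}

Take a Boolean formula in conjunctive normal form, with variables \(\xi_1,\dots,\xi_n\) and nonempty clauses indexed by \(s=2,\dots,m\). Deciding whether such a formula is satisfiable is NP-complete \citep{Cook}.

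Let \(\Theta=\{1,\dots,2n+1\}\). We identify state \(2v-1\) with the literal \(\neg\xi_v\) and state \(2v\) with the literal \(\xi_v\), and we write \(\top\) for state \(2n+1\). Let \(e_{s\theta}\) be \(1\) if literal \(\theta\) appears in clause \(s\), and \(0\) otherwise. Put
\[\varepsilon\coloneqq\frac1{40m},\qquad d_s\coloneqq\frac25+2\varepsilon s,\qquad g_{s\theta}\coloneqq d_s+\varepsilon\left(e_{s\theta}-\frac1{4n}\right),\qquad H\coloneqq6n+6.\]
Both \(d_s\) and \(g_{s\theta}\) lie in \((2/5,1/2)\) and are strictly increasing in \(s\). The payoffs, with \(s\geq2\), are
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
\theta & a^1_\theta & a^s_\theta & \hat a^1_\theta & \hat a^s_\theta\\ \hline
2v-1 & 6v+2 & 6v+2-2g_{s\theta} & 6v+3 & 6v-(s-2)/\varepsilon\\
2v & 6v+5 & 6v+5-4g_{s\theta} & 6v+5 & 6v+1-(s-2)/\varepsilon\\
\top & H & H+d_s & H & H+s-1
\end{array}\]
They can be computed in polynomial time. In every literal state, for \(s\geq2\),
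\begin{equation}\label{mix}\tag{A7}
a^s_\theta=(1-g_{s\theta})a^1_\theta+g_{s\theta}\hat a^2_\theta\quad\text{and}\quad\hat a^1_\theta\geq a^1_\theta.
\end{equation}

\begin{claim}\label{valid}
This is a problem of the kind described in the theorem.
\end{claim}
\begin{proof}
Before and after the transformation, every action is strictly increasing in the state. In both menus, payoffs strictly decrease in the action's index in the literal states and strictly increase in it at \(\top\). So the assumptions of the model hold.

At two literal states, only \(a^1\) is relevant. In literal states \(\hat a^s_\theta\leq a^s_\theta\) for \(s\geq2\), and \(\hat a^s_\top\geq a^s_\top\) for all \(s\). So the problem becomes relevantly steeper, and every pair meets the first two requirements for being made steeper.

Finally, let \(i<j\) with \(j\geq3\). In a literal state, \(\min\{\hat a^i_\theta,a^i_\theta\}-\hat a^j_\theta\geq1/\varepsilon\) and \(a^i_\theta-a^j_\theta\leq2\). The left side of Inequality \ref{steep} is thus at least \(1/(2\varepsilon)\). The right side is \((j-i)/(a^j_\top-a^i_\top)\leq1/(2\varepsilon)\).
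\end{proof}

By \ref{W1}, applied to the menu \(\{a^i,a^j\}\), a pair that is made steeper has no reversal. Only \((1,2)\)-reversals are therefore possible. For these, \(D_1=\hat V_2-\hat V_1\), and \(D_s=V_1-V_s\) for \(s\geq2\).

\begin{claim}\label{sound}
If \((\mu,u)\) is a state-independent \((1,2)\)-reversal, then the formula is satisfiable. Moreover, \(\supp\mu\) contains \(\top\) and a literal of every clause.
\end{claim}
\begin{proof}
We have \(0<\mu(\top)<1\), since otherwise \(D_1<0\) or \(D_2<0\). Define
\[\alpha_v\coloneqq u(6v+2)-u(6v+1)\quad\text{and}\quad\beta_v\coloneqq u(6v+3)-u(6v+2),\]
and declare \(\xi_v\) true if and only if \(\alpha_v<2\beta_v\).

Fix a clause \(s\). For each literal \(\theta\), let \(L_\theta\coloneqq u(a^1_\theta)-u(a^s_\theta)\) and \(C_\theta\coloneqq u(\hat a^1_\theta)-u(\hat a^2_\theta)>0\). Concavity gives \(u(H+d_s)-u(H)\geq d_s\left(u(H+1)-u(H)\right)\), so
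\[0\leq D_s+d_sD_1\leq\sum_{\theta\neq\top}\mu(\theta)\left(L_\theta-d_sC_\theta\right).\]
Hence some literal \(\theta\in\supp\mu\) has \(L_\theta\geq d_sC_\theta\). By \eqref{mix} and concavity, \(L_\theta\leq g_{s\theta}C_\theta\). Thus \(g_{s\theta}\geq d_s\), which means that \(\theta\) appears in clause \(s\). It remains to show that \(\theta\) is true. Note that \(5L_\theta>2C_\theta\), as \(d_s>2/5\).

\medskip
\noindent\textbf{Case 1.} Let \(\theta=2v-1\). As \(a^s_\theta\geq6v+1\), we have \(L_\theta\leq\alpha_v\). By concavity, \(C_\theta=u(6v+3)-u(6v)\geq2\alpha_v+\beta_v\). So \(5\alpha_v>4\alpha_v+2\beta_v\), and \(\xi_v\) is false.

\medskip
\noindent\textbf{Case 2.} Let \(\theta=2v\), and put \(\gamma\coloneqq u(6v+5)-u(6v+3)\leq2\beta_v\). As \(a^s_\theta\geq6v+3\), we have \(L_\theta\leq\gamma\), while \(C_\theta=\alpha_v+\beta_v+\gamma\). So \(2\alpha_v+2\beta_v<3\gamma\leq6\beta_v\), and \(\xi_v\) is true.
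\end{proof}

\begin{claim}\label{complete}
If a set \(S\) of literals meets every clause, there is a state-dependent \((1,2)\)-reversal with support \(S\cup\{\top\}\).
\end{claim}
\begin{proof}
Start with \(u_\theta(x)=\min\{x,a^1_\theta\}\) in the literal states and \(u_\top(x)=x\). Give each \(\theta\in S\) the weight \(1/\left(|S|(a^1_\theta-\hat a^2_\theta)\right)\), and give \(\top\) the weight \(1+\tau\), where \(\tau\coloneqq\varepsilon/(4n)\). With these weights, \eqref{mix} yields \(D_1=\tau>0\) and, for \(s\geq2\),
\[D_s=\frac1{|S|}\sum_{\theta\in S}g_{s\theta}-(1+\tau)d_s\geq\varepsilon\left(\frac1{2n}-\frac1{4n}\right)-\tau d_s=\tau(1-d_s)>0.\]
Normalize the weights, and add \(\eta x\) to each utility so that it lies in \(\mathcal U\). For small \(\eta>0\), all the inequalities remain strict.
\end{proof}

\begin{proof}[Proof of the theorem]
(i) If the formula is unsatisfiable, Claim \ref{sound} and Lemma \ref{rev} show that the transformation reduces the DM's action.

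If it is satisfiable, apply Claim \ref{complete} to the set of true literals of a satisfying assignment. This set contains one literal for each \(v\), whose interval \([\lo_\theta,\hi_\theta]=[\hat a^2_\theta,a^1_\theta]\) lies in \([6v,6v+5]\). The interval of \(\top\) is \([H,H+1]\). Lemma \ref{splice} thus gives a state-independent reversal. Hence the DM's action is reduced if and only if the formula is unsatisfiable.

(ii) Take the formula \(\xi_1\wedge\dots\wedge\xi_{m-1}\). It is satisfiable, so a reversal exists. By Claim \ref{sound}, the support of every reversal contains the \(m\) states \(\xi_1,\dots,\xi_{m-1},\top\). Now use Lemma \ref{rev}.

(iii) Take the formula \(\xi_1\wedge\neg\xi_1\), which gives three actions and three states. It is unsatisfiable, so the DM's action is reduced. Claim \ref{complete}, applied to both literals, gives a state-dependent reversal. By Theorem \ref{joint}, the problem does not become jointly steeper.
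\end{proof}

\subsection{Proposition \ref{easy} Proof}\label{peasy}
\begin{proof}
For the first statement, fix \(i<j\) and start with \(S=\Theta\). The swaps satisfying \ref{J1} and \ref{J2} on \(S\) form a polytope, so each of the following tests can be done by linear programming. If the polytope contains a swap with \(\pi_i\pi_j>0\), accept. Otherwise, if it contains a swap with \(G_\theta(\pi,\infty)>0\) for some \(\theta\in S\), delete that state and repeat, accepting if \(S\) becomes empty. Otherwise, reject.

Rejection is correct because Appendix \ref{pjoint} shows that a problem that becomes jointly steeper has a suitable swap for every nonempty finite \(S\). Acceptance is correct because any nonempty set of states is served by the swap from the first round that deletes one of its members or, if no round does, by the final swap.

For the second statement, let \(k=\min\{m,|\Theta|\}\). By Lemma \ref{rev}, we need only look for reversals on the polynomially many sets \(S\) of at most \(k\) states. Given such a reversal, replace \(u\) by its linear interpolation through the points \(\lo_\theta\) and \(\hi_\theta\), \(\theta\in S\). Continue it with a large enough slope on the left and a small enough positive slope on the right. This leaves each \(u(y^s_\theta)\) unchanged and raises no \(u(z^s_\theta)\), so we still have a reversal.

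The unknowns are now at most \(k\) probabilities and \(2k+1\) slopes, subject to \(O(m)\) polynomial constraints of degree at most two. With a bounded number of unknowns, the feasibility of such a system can be decided in polynomial time \citep{Renegar}.
\end{proof}

\end{document}
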